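\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[The optimal boundary Harnack exponent]{The optimal exponent in the boundary Harnack principle\\ for the fractional heat operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nystr\"om and Sande showed that, in a Lipschitz cylinder, the quotient of two non-negative solutions of $(\partial_t-\Delta)^sf=0$ with zero lateral data is H\"older continuous with some exponent. We prove that the quotient is real analytic in time, and that its optimal H\"older exponent in space is comparable to
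$\sqrt{1-s}+\bigl((n-1)^{-1/2}-M\bigr)_+$, uniformly in $s\in(0,1)$, where $M$ is the Lipschitz constant. In the plane the optimal exponent is $(4/\pi+o(1))\sqrt{1-s}$ as $s\to1$, for every $M\ge1$. In higher dimensions we find the exact constant when $M=(n-1)^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}
The fractional heat operator is the model example of an operator which is non-local in space and time simultaneously. For $0<s<1$ it is given by
\[
(\partial_t-\Delta)^sf(x,t)=\frac{s}{\Gamma(1-s)}\int_0^\infty\!\!\int_{\R^n}\frac{f(x,t)-f(x-z,t-\tau)}{\tau^{1+s}}\,\frac{e^{-|z|^2/4\tau}}{(4\pi\tau)^{n/2}}\,dz\,d\tau,
\]
and it acts on bounded functions by duality. Nystr\"om and Sande \cite{NS}, and independently Stinga and Torrea \cite{ST}, found a local extension problem for it in the spirit of \cite{CSi}. The application given in \cite{NS} is a boundary Harnack principle. In a cylinder $\Omega_T=\Omega\times(0,T)$ over a bounded Lipschitz domain, the quotient of two non-negative solutions with zero lateral data is H\"older continuous in the parabolic distance for $t\ge\delta^2$, with an unspecified exponent $\alpha(n,s,M,\diam\Omega,T,\delta)$. The purpose of this note is to find out how regular the quotient really is.

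Throughout, $n\ge2$. A bounded domain $\Omega\subset\R^n$ is Lipschitz with parameters $M>0$ and $r_0$ if each boundary point can be moved to the origin by a rigid motion after which $\Omega$ agrees in $B_{r_0}$ with an epigraph
\begin{equation}\label{epi}
\{x=(x',x_n):x_n>\varphi(x')\},\qquad\varphi(0)=0,\quad|\nabla\varphi|\le M.
\end{equation}
Let $\mathcal F(\Omega_T)$ be the class of bounded measurable $f\ge0$ on $\R^n\times(-\infty,T)$ which are continuous for $t>0$, are not identically zero in $\Omega_T$, and satisfy
\[
(\partial_t-\Delta)^sf=0\ \text{ in }\Omega_T,\qquad f(x,t)=0\ \text{ whenever }x\notin\Omega.
\]
In \cite{NS} the lateral condition is worded as continuous vanishing on $\partial\Omega\times[0,T)$. As usual for non-local equations, we impose it on the complement of $\Omega$, since otherwise quotients need not be bounded.

We call $\alpha\in(0,1)$ \emph{admissible} for $(n,s,M)$ if the following holds for every such $\Omega$ and all $0<\delta^2<T$. There is $C=C(n,s,\alpha,M,r_0,\diam\Omega,T,\delta)$ such that all $f_1,f_2\in\mathcal F(\Omega_T)$ satisfy
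\begin{equation}\label{main}
\Bigl\|\partial_t^k\frac{f_1}{f_2}(\cdot,t)\Bigr\|_{C^\alpha(\Omega)}\le C^{k+1}k!\inf_{\Omega\times[\delta^2,T)}\frac{f_1}{f_2},\qquad\delta^2\le t<T,\quad k=0,1,2,\dots
\end{equation}
The cases $k=0,1$ already contain the estimate of \cite{NS}. We say that $\alpha$ \emph{fails} for $(n,s,M)$ if there are such a domain $\Omega$, functions $f_1,f_2\in\mathcal F(\Omega_T)$ and a time $t\in(0,T)$ with $(f_1/f_2)(\cdot,t)\notin C^\alpha(\Omega)$. Put
\[
M_n=\frac1{\sqrt{n-1}},\qquad\Theta=\sqrt{1-s}+(M_n-M)_+ .
\]
The first two theorems show that $\Theta$ is the size of the optimal exponent.

\begin{theorem}\label{T1}
Given $M_0\ge1$, there is $c_1=c_1(n,M_0)>0$ such that $c_1\Theta$ is admissible for $(n,s,M)$ whenever $0<s<1$ and $0<M\le M_0$.
\end{theorem}

\begin{theorem}\label{T2}
There is $c_2=c_2(n)$ such that every $\alpha$ with $c_2\Theta<\alpha<1$ fails for $(n,s,M)$, whenever $0<s<1$ and $M>0$.
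\end{theorem}

Thus the exponent stays away from zero as $s\to1$ exactly when $M<M_n$, although for the heat operator itself it is positive for every $M$. To describe the degenerate range more closely, let $\psi=(n-1)x_n^2-|x'|^2$ where $x_n>M_n|x'|$, let $\psi=0$ elsewhere, and set
\[
\kappa_n=4\sqrt{\frac n{n+2}}\ \frac{\|\psi\|_{L^1(S^{n-1})}}{\|\psi\|_{L^2(S^{n-1})}},
\]
with norms taken for the normalized surface measure. One has $\kappa_2=4/\pi$, $\kappa_3\approx1.20$, and $\kappa_n\le2\sqrt2$ for all $n$.

\begin{theorem}\label{T3}
Let $M\ge M_n$ and $b>0$. The following hold for $s$ sufficiently close to $1$, depending on $n$, $M$ and $b$.
\begin{enumerate}
\item[(i)] If $b>\kappa_n$, then $b\sqrt{1-s}$ fails.
\item[(ii)] If $b<\kappa_n$, and either $n=2$ or $M=M_n$, then $b\sqrt{1-s}$ is admissible.
\item[(iii)] If $b\le1/2$, then $b\sqrt{1-s}$ is admissible.
\end{enumerate}
\end{theorem}

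In the plane the optimal exponent is therefore asymptotic to $\frac4\pi\sqrt{1-s}$ for every $M\ge1$, and to leading order no Lipschitz boundary is worse than a right angle. When $n\ge3$ and $M>M_n$ we expect the constant to be $\kappa_n$ as well, but we only prove the bounds $1/2$ and $\kappa_n$. What is missing is the sharp form of Lemma \ref{geom}, an inequality for classical harmonic functions.

The square root arises as follows. If constants are to be uniform in $s$, a positive solution $V$ of the stationary extension problem must be measured at two points: a point $A\in\Omega\times\{0\}$ and a point $P$ above the boundary. The ratio $\xi=V(A)/V(P)$ lies between $c(1-s)$ and $C$. We show that the oscillation of a quotient loses a fraction $c(\xi+(1-s)/\xi)\ge2c\sqrt{1-s}$ from one scale to the next.

Section 2 contains this argument, the passage to the parabolic problem, and the proof of Theorem \ref{T1}. Theorem \ref{T2} is derived in Section 3 from a spectral gap estimate in circular cones. In Section 4 we let $s\to1$ in the argument of Section 2 and obtain Theorem \ref{T3}.

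We close with earlier work. Carleson type estimates for fractional parabolic operators appear in \cite{ST}, \cite{BDS}, and the case $s=1/2$ is studied through slit domains in \cite{PS}. For the fractional Laplacian the boundary Harnack principle is due to Bogdan \cite{Bo}; see \cite{BKK} for arbitrary open sets and \cite{RS} for general kernels. As far as we know, the dependence of the H\"older exponent on $s$ in Lipschitz domains had not been determined even in that case. The special role of cones whose harmonic function has degree two is known. Terracini, Tortone and Vita \cite{TTV} proved that the degree of the positive $s$-harmonic function of a cone tends to the minimum of $2$ and the harmonic degree. The same threshold governs boundary Harnack inequalities with a right hand side \cite{AS} and for operators of mixed order \cite{CW}, \cite{Mix}. Our proofs borrow the iteration of De Silva and Savin \cite{DS}, a quadratic barrier from \cite{CSS}, and the approach to time analyticity of Dong and Zhang \cite{DZ}.

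\section{Proof of Theorem \ref{T1}}
We write $\e=1-s$, $a=1-2s$, $X=(x,y)\in\R^n\times\R$, and
\[
L=|y|^{-a}\dv(|y|^a\nabla)=\Delta_X+\frac ay\,\partial_y,\qquad\text{so that}\quad Ly^2=4\e .
\]
All functions of $X$ are even in $y$, and equations are meant in the weak sense. Balls in $\R^{n+1}$ are denoted by $\BB_r(X)$, and $Q_r(x)=B_r(x)\times(-r,r)$, $Q_r=Q_r(0)$. Given $\Omega$, let $E=(\R^n\setminus\Omega)\times\{0\}$, $d(X)=\dist(X,E)$ and $d(x)=d(x,0)$. We denote by $\cS(Q)$ the space of continuous functions on $Q$ which vanish on $E$ and solve $LU=0$ in $Q\setminus E$. Quotients are always taken off $E$.

The extension of a bounded function $f$ is $U(\cdot,y,\cdot)=f*\mathcal P_y$, where
\begin{equation}\label{ker}
\mathcal P_y(x,t)=\frac{|y|^{2s}}{4^s\Gamma(s)}\,\frac{e^{-(|x|^2+y^2)/4t}}{(4\pi t)^{n/2}\,t^{1+s}}\,1_{\{t>0\}},\qquad\iint\mathcal P_y=1 .
\end{equation}
It solves $\partial_tU=LU$ for $y\ne0$. It does so across $D\times\{y=0\}$ if and only if $(\partial_t-\Delta)^sf=0$ in the open set $D$. For smooth $f$ this is the extension theorem of \cite{NS}, \cite{ST}, and the general case follows by mollifying in $(x,t)$ and using the Caccioppoli inequality. For $f$ independent of $t$ the kernel becomes
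\begin{equation}\label{pois}
p_s|y|^{2s}(|x|^2+y^2)^{-n/2-s},\qquad p_s=\frac{\Gamma(n/2+s)}{\pi^{n/2}\Gamma(s)},\qquad p_1=\frac n{|S^{n-1}|}.
\end{equation}

For fixed $s$ we use freely the theory of equations with $A_2$ weights \cite{FKS}, \cite{FJK}, \cite{CS}: maximum principles, Harnack and H\"older estimates, local boundedness of subsolutions, and the solvability of the continuous Dirichlet problem in $Q_r\setminus E$, whose boundary points satisfy the Wiener test. If a continuous subsolution off $E$ is non-positive on $E$, its positive part is a subsolution across $E$.

\subsection{Estimates which are uniform in $s$}
In this subsection and the next, $\Omega$ is an epigraph \eqref{epi} with $M\le M_0$. The positive constants $c$, $C$, and those implicit in $\asymp$, depend only on $n$ and $M_0$. We fix a large $K=K(n,M_0)$ and put
\[
A_r=(re_n,0),\qquad P_r=(0,r),\qquad A=A_1,\qquad P=P_1 .
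\]
Besides the maximum principle, two tools are uniform in $s$. One is the Harnack inequality in the balls $\BB_{|y|/2}(X)$. The other is the mean value property, see \cite{CSS}: the averages of a continuous subsolution over $\BB_r(x,0)$ with respect to $|y|^adX$ increase with $r$, and those of a solution are constant.

\begin{lemma}\label{bar}
Let $Z$ be continuous.
\begin{enumerate}
\item[(i)] If $Z\ge0$ and $LZ=0$ in $Q_2\cap\{y>0\}$, then $Z\ge cZ(P)y^2$ in $Q_1$.
\item[(ii)] Let $s\ge1/2$. If $Z\le1$ and $LZ\ge0$ in $Q_1\cap\{y>0\}$, and $Z(\cdot,0)\le0$ in $B_1$, then $Z(0,y)\le C|y|^{2s}$ for $|y|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\zeta>0$ be the first Dirichlet eigenfunction of $B_{3/2}$, with eigenvalue $\lambda$. Then $\zeta(x)y^{2s}e^{\lambda y^2/4}$ is a subsolution in $B_{3/2}\times(0,1)$, and $Z\ge cZ(P)$ on the top of this cylinder. Compare the two functions and use $y^{2s}\ge y^2$.

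(ii) Since $a\le0$, the function $|x-x_0|^2+n(2y-y^2)$ is a supersolution for $0<y<1$. Comparison in $B_{1/2}(x_0)\times(0,1)$ gives $Z(x_0,y)\le8ny$ for $|x_0|\le1/2$. Next, $g=y|x|^2+n(2y^{2s}-y^3)$ satisfies $Lg=2ny+a|x|^2/y-3n(2+a)y\le0$. Hence $Z\le32ng$ in $B_{1/2}\times(0,1)$.
\end{proof}

The next lemma holds for any closed set $E\subset\{y=0\}$.

\begin{lemma}\label{quad}
Let $V,Z$ be continuous in $Q_2\times(-4,0]$ and vanish on $E$. Suppose that, off $E$,
\[
\partial_tV=LV,\qquad V\ge y^2,\qquad|Z|\le1,\qquad|\partial_tZ-LZ|\le1 .
\]
Then $|Z|\le(2n+1)\e^{-1}V$ in $Q_1\times(-1,0]$.
\end{lemma}

\begin{proof}
Let $\lambda=\e/(2n+1)$, $x_0\in B_1$ and $t_0\in(-1,0]$. The function $g=y^2/2-\lambda(|x-x_0|^2+t_0-t)$ satisfies $\partial_tg-Lg=-\e$. It lies below $V\pm\lambda Z$ on $E$ and on the parabolic boundary of $Q_1(x_0)\times(t_0-1,t_0]$. Hence $(V\pm\lambda Z)(x_0,y,t_0)\ge0$.
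\end{proof}

Let $U\ge0$ solve $LU=0$ in $\BB_{4r}(x,0)$, and let $|x-z|\le r$, $|y|\le r$. Then
\begin{equation}\label{loc}
\begin{gathered}
\bigl(1+|x-z|/r\bigr)^{-n-2}U(x,0)\le U(z,0)\le\bigl(1+|x-z|/r\bigr)^{n+2}U(x,0),\\
U(x,0)\ge c\e\,U(x,r),\qquad\text{and}\qquad U(x,y)\ge cU(x,0)\ \text{ if }s\ge1/2 .
\end{gathered}
\end{equation}
The first two statements follow from the mean value property, since $\BB_{r/2}(x,r)$ carries a fraction at least $c\e$ of the weighted measure of $\BB_{2r}(x,0)$. The last one follows from the first, Lemma \ref{bar}(ii), and the Harnack inequality in $\{y>0\}$. Now let $0\le U\in\cS(Q_K)$ and $X\in Q_{10}$. Lemma \ref{bar}(i) and Harnack chains give
\begin{equation}\label{ch1}
cU(P)y^2\le U(X)\le CU(P)|y|^{-C},
\end{equation}
and, if $s\ge1/2$,
\begin{equation}\label{ch2}
\begin{gathered}
c\e\,U(P)\le U(A)\le CU(P),\\
U(x,0)\le CU(A)d(x)^{-C},\qquad U(X)\ge cU(A)d(X)^C .
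\end{gathered}
\end{equation}
For the last bound use \eqref{ch1} if $|y|\ge d(X)/8$, and \eqref{loc} otherwise.

\begin{lemma}\label{dec}
Let $s\ge1/2$ and $x_0\notin\Omega$. Let $Z\le1$ be continuous in $Q_r(x_0)$, non-positive on $E$, and a subsolution off $E$. Then $Z(X)\le C(|X-(x_0,0)|/r)^\nu$, where $\nu=\nu(n,M_0)>0$.
\end{lemma}

\begin{proof}
Let $r=1$ and replace $Z$ by $Z_+$. There is a ball $B_{2c}(z)\subset B_{1/4}(x_0)\setminus\Omega$, and by Lemma \ref{bar}(ii) we have $Z\le1/2$ on a set $B_c(z)\times(-c',c')$. As $a\le0$, this set carries a fixed fraction of the weighted measure of $\BB_{3/4}(x,0)$ for each $x\in B_{1/4}(x_0)$. Thus $Z(x,0)\le1-c$ for these $x$. By Lemma \ref{bar}(ii) again, $Z\le1-c/2$ in some $Q_{c''}(x_0)$. Now iterate.
\end{proof}

\begin{lemma}\label{carl}
Let $0\le U\in\cS(Q_K)$. Then $U\le CU(P)$ in $Q_8$. If $s\ge1/2$, then also $U\le C\bigl(U(A)+U(P)y^2\bigr)$ in $Q_4$.
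\end{lemma}

\begin{proof}
We use a standard iteration lemma. If $m$ is bounded on $[\rho_0,\rho_0+1]$ and $m(\rho)\le\frac12m(\rho+h)+Bh^{-C}$ for all $\rho<\rho+h$ in this interval, then $m(\rho_0)\le C'B$.

First let $m(\rho)=\sup_{Q_\rho}U$, $\rho_0=8$, and $X\in Q_\rho$. Let $\theta>0$ be small. If $|y|\ge\theta^2h$, then $U(X)\le C_\theta U(P)h^{-C}$ by \eqref{ch1}. If $|y|<\theta^2h$ there are three cases.

Suppose $s\le1/2$. Then $U(X)$ is at most $C$ times the weighted average of $U$ over $\BB_{2|y|}(x,0)$, and hence over $\BB_h(x,0)$. The slab $\{|y|<\theta h\}$ carries a fraction at most $C\theta$ of the latter ball, so
\[
U(X)\le C\theta\,m(\rho+h)+C_\theta U(P)h^{-C}.
\]
Suppose $s>1/2$ and $d(x)>\theta h$. Then the same inequality follows from \eqref{ch2} and Lemma \ref{bar}(ii) in $Q_{\theta h/2}(x)$. Suppose finally $s>1/2$ and $d(x)\le\theta h$. Then Lemma \ref{dec} gives $U(X)\le C\theta^\nu m(\rho+h)$. Fixing $\theta$ small proves the first claim.

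Now let $s\ge1/2$, $m(\rho)=\sup_{B_\rho}U(\cdot,0)$ and $\rho_0=5$. The polynomial $q=y^2+\frac{2\e}n(50-|x|^2)$ solves $Lq=0$, and $|y|^{2s}\le y^2+\e\le Cq$ in $Q_6$. By the first claim and Lemma \ref{bar}(ii),
\[
Z:=U-Ch^{-2}U(P)q\le m(\rho+h)\quad\text{in }Q_{\rho+h/2}.
\]
For $x\in B_\rho$ we apply Lemma \ref{dec} to $Z$ if $d(x)\le\theta h$, and \eqref{ch2} otherwise. Since $\e U(P)\le CU(A)$, we get $m(\rho)\le C\theta^\nu m(\rho+h)+C_\theta U(A)h^{-C}$. So $m(5)\le CU(A)$, and Lemma \ref{bar}(ii) gives $U\le CU(A)+CU(P)(y^2+\e)$ in $Q_4$.
\end{proof}

The following lemma is the iteration of \cite{DS}, run with the uniform estimates above.

\begin{lemma}\label{pos}
There are $\eta,\delta_0>0$, depending only on $n$ and $M_0$, with the following property for $s\ge1/2$. If $W\in\cS(Q_2)$, $W\ge-\delta_0$ in $Q_2$, and $W\ge1$ in $Q_2\cap\{d\ge\eta\}$, then $W\ge0$ in $Q_1$.
\end{lemma}

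\begin{proof}
Fix $x_0\in B_{3/2}\setminus\Omega$ and let $r_k=2^{-k-1}$. We show by induction that
\[
W\ge\delta_0^k\ \text{ in }Q_{r_k}(x_0)\cap\{d\ge2\eta r_k\},\qquad W\ge-\delta_0^{k+1}\ \text{ in }Q_{r_k}(x_0).
\]
This suffices, since each $X\in Q_1$ with $0<d(X)<\eta$ lies in one of the sets on the left, with $(x_0,0)$ the nearest point of $E$. The case $k=0$ is the hypothesis. In the induction step we rescale so that $r_k=1$ and divide $W$ by $\delta_0^k$.

Let $X\in Q_{1/2}(x_0)$ with $\eta\le d(X)<2\eta$ and $y\ge0$. If $y\ge\eta/8$, join $(x,2\eta)$ to $X$ by a Harnack chain in $\{y>0\}$. Otherwise $d(x)\ge7\eta/8$, and we use \eqref{loc} along the segment from $x+C\eta e_n$ to $x$, and then from $(x,0)$ to $X$. Applied to $W+\delta_0\ge0$, either chain gives $W(X)+\delta_0\ge c_0$ with $c_0\in(0,1)$ independent of $\eta$. We take $\delta_0=c_0/2$.

The subsolution $W_-$ vanishes on $E$ and on $\{d\ge2\eta\}$. By Lemma \ref{dec}, applied at the nearest point of $E$, its supremum over $Q_\rho(x_0)$ is at most half of its supremum over $Q_{\rho+C\eta}(x_0)$. Hence $W_-\le2^{-c/\eta}\delta_0\le\delta_0^2$ in $Q_{1/2}(x_0)$ if $\eta$ is small.
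\end{proof}

\begin{theorem}\label{two}
Let $U,V\in\cS(Q_K)$ be non-negative, with $V\not\equiv0$. Then
\[
\frac UV\ge c\min\Bigl\{\frac{U(A)}{V(A)},\frac{U(P)}{V(P)}\Bigr\}\quad\text{in }Q_1 .
\]
If $s\le1/2$, then $U/V\ge cU(P)/V(P)$ in $Q_1$.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{ch1} and Lemmas \ref{carl} and \ref{quad}. Let $s\ge1/2$ and normalize the minimum to be $1$. By Lemma \ref{carl} and \eqref{ch1}, $V\le C(U(A)+U)$ in $Q_2$. So $U-\lambda V\ge U/2-C\lambda U(A)$ for small $\lambda$. By \eqref{ch2}, $U\ge cU(A)$ on $Q_2\cap\{d\ge\eta\}$. Hence Lemma \ref{pos} applies to a multiple of $U-\lambda V$ for some $\lambda=\lambda(n,M_0)>0$.
\end{proof}

\subsection{Decay of the oscillation}
For solutions $U,V$ of class $\cS$, with $V>0$ off $E$, we put
\[
\omega(r)=\osc_{Q_r}\frac UV,\qquad\xi(r)=\frac{V(A_r)}{V(P_r)} .
\]
We call $\alpha$ a \emph{decay exponent} for $(n,s,M)$ if $\omega(r)\le C(n,s,M,\alpha)\,r^\alpha\omega(1)$ for $0<r<1$, for all epigraphs \eqref{epi} and all such $U,V\in\cS(Q_1)$.

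\begin{lemma}\label{decay}
The number $c\Theta$ is a decay exponent.
\end{lemma}

\begin{proof}
Let $U,V\in\cS(Q_K)$ with $0<\omega(K)<\infty$, and define the non-negative solutions
\begin{equation}\label{split}
U_1=\omega(K)^{-1}\bigl(U-V\inf_{Q_K}(U/V)\bigr),\qquad U_2=V-U_1 .
\end{equation}
Choose $i,j$ with $U_i(A)\ge V(A)/2$ and $U_j(P)\ge V(P)/2$. If $s\le1/2$, then $U_j\ge cV$ in $Q_1$. So $\omega(1)\le(1-c)\omega(K)$, and the lemma follows by scaling. If $s\ge1/2$, then \eqref{ch2} gives $U_i(P)\ge cV(A)$, $U_j(A)\ge c\e V(P)$ and $c\e\le\xi(1)\le C$. Theorem \ref{two}, applied to $U_i$ and to $U_j$, yields
\begin{equation}\label{gain}
1-\frac{\omega(1)}{\omega(K)}=\inf_{Q_1}\frac{U_1}V+\inf_{Q_1}\frac{U_2}V\ge c\Bigl(\xi(1)+\frac\e{\xi(1)}\Bigr).
\end{equation}
By scaling, $c\sqrt\e$ is a decay exponent.

It remains to treat $M<M_n$. The cone $\cC=\{x_n>M|x'|\}$ is contained in $\Omega$. Let $\beta=\beta(M)$ be the degree of its positive homogeneous harmonic function vanishing on $\partial\cC$. Then $\beta(0)=1$, and $\beta(M_n)=2$ because $(n-1)x_n^2-|x'|^2$ is harmonic. By Hadamard's formula $\beta$ is $C^1$ with $\beta'>0$, so $2-\beta\asymp M_n-M$. We may therefore assume $2-\beta\ge4\sqrt\e$, in which case $s\ge1/2$ and $2s-\beta\ge(2-\beta)/2$. By \eqref{gain} it is enough to show that positive $V\in\cS(Q_1)$ satisfy
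\begin{equation}\label{xi}
\xi(r)\ge c(2s-\beta)\qquad\text{for }r\le r(n,s,M).
\end{equation}

Let $g$ be harmonic in $\cC\cap B_1$ with boundary values $(1-4|x-e_n|)_+$. By the classical boundary Harnack principle \cite{JK}, $g(te_n)\ge ct^\beta$. Let $\rho\le\rho_0=1/K$. Regarded as a function of $X$, $g(x/\rho)$ is annihilated by $L$. So \eqref{ch2} and comparison in $(\cC\cap B_\rho)\times(-\rho,\rho)$ give $V\ge cV(A_\rho)g(x/\rho)$ there. Thus $V(A_\rho)\le C(\rho/r)^\beta V(A_r)$ for $r\le\rho$, and by Lemma \ref{carl}
\[
V(z,0)\le C(1+|z|/r)^\beta V(A_r),\qquad|z|\le\rho_0 .
\]
Let $V_0$ be the extension of $V(\cdot,0)1_{B_{\rho_0}}$. By \eqref{pois}, $V_0(P_r)\le CV(A_r)/(2s-\beta)$. By Lemmas \ref{bar}(ii) and \ref{carl}, and by \eqref{ch2},
\[
(V-V_0)(P_r)\le Cr^{2s}V(P_{\rho_0})\le C\e^{-1}r^{2s-\beta}V(A_r)
\]
for small $r$. These two bounds prove \eqref{xi}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
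The theorem follows from Lemma \ref{decay} and the next lemma.

\begin{lemma}\label{transfer}
If $\alpha_1$ is a decay exponent for $(n,s,M)$, then every positive $\alpha<\min\{\alpha_1,1\}$ is admissible.
\end{lemma}

\begin{proof}
Now $\Omega$ is bounded, and constants may depend on all the quantities allowed in \eqref{main}. Let $f\in\mathcal F(\Omega_T)$ have extension $U$, and put
\[
[f]=\int_{-\infty}^{\delta^2/4}\!\int_\Omega f(z,\tau)(1+|\tau|)^{-n/2-1-s}\,dz\,d\tau .
\]

\emph{Step 1: the size of $U$.} By \eqref{ker} we have $U\le C[f]y^2$ for $|y|\ge1$ and $0\le t\le\delta^2/4$. We also have
\[
\int_0^{\delta^2/4}\!\int_{B_2(x_0)}U(x,y,t)\,dx\,dt\le C[f]\qquad\text{for }|y|\le2,\ x_0\in\R^n .
\]
Here we used $\iint\mathcal P_y=1$ for $\tau\ge-1$, and the pointwise size of the kernel for $\tau<-1$. Since $U$ is a subsolution for $t>0$, local boundedness gives $U\le C[f](1+y^2)$ at time $\delta^2/8$. As $U$ is bounded, comparison with the solution $1+y^2+4\e t$ extends this bound to all $t\in[\delta^2/8,T)$. In particular $[f]>0$. In the other direction, \eqref{ker} gives
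\[
U(x,y,t)\ge c[f]y^2\qquad\text{if }\dist(x,\Omega)\le1,\ |y|\le1,\ \delta^2/2\le t<T .
\]

\emph{Step 2: time derivatives.} If $U$ is a continuous solution vanishing on $E$, then so is $\partial_tU$, and
\begin{equation}\label{dt}
|\partial_tU(X,t)|\le Cr^{-2}\sup_{\BB_r(X)\times(t-r^2,t]}|U| .
\end{equation}
Indeed, $E$ does not depend on time, so we may first mollify $U$ in $t$. Testing the equation with $\zeta^2U$ and $\zeta^2\partial_tU$, for cut-off functions $\zeta$, gives \eqref{dt} for weighted $L^2$ averages. Local boundedness of the subsolution $|\partial_tU|$ then gives the pointwise form. Applying it also to $\partial_tU$, we may remove the mollification. Following \cite{DZ}, we use \eqref{dt} $k$ times with $r=\delta/(2\sqrt k)$ and obtain from Step 1
\[
|\partial_t^kU|\le C^{k+1}k!\,[f]\qquad\text{for }|y|\le1,\ \delta^2/2\le t<T .
\]

Assume $0\in\Omega$ and let $R=\diam\Omega+2$. Let $H\in\cS(Q_R)$ have boundary values $y^2$. Then $y^2\le H\le R^2$. Lemma \ref{quad}, used at a fixed small scale with $V$ a multiple of $H$ or of $U$, shows that
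\begin{equation}\label{UH}
U\ge c[f]H,\qquad|\partial_t^kU|\le C^{k+1}k!\,[f]H
\end{equation}
in a fixed neighborhood of $\overline\Omega\times\{0\}$, for $\delta^2\le t<T$.

\emph{Step 3: regularity in space.} Suppose that $W=W(X)$ is continuous and that $|W|+|LW|\le H$ off $E$ in this neighborhood. We claim that
\begin{equation}\label{WH}
\|(W/H)(\cdot,0)\|_{C^\alpha(\Omega)}\le C .
\end{equation}
Move a boundary point to the origin, let $r$ be small, and let $W_r\in\cS(Q_r)$ agree with $W$ on $\partial Q_r$. By Lemma \ref{carl}, $|L(W-W_r)|\le CH(P_r)$ in $Q_r\setminus E$. Comparison with $r^2-|x|^2$ gives $|W-W_r|\le Cr^2H(P_r)$. Since $H\ge cH(P_r)(y/r)^2$, Lemma \ref{quad} yields $|W-W_r|\le Cr^2H$ in $Q_{r/2}$. As $\alpha_1$ is a decay exponent,
\[
\osc_{Q_{\theta r}}\frac WH\le C\theta^{\alpha_1}\osc_{Q_r}\frac WH+Cr^2,\qquad0<\theta<1/2 .
\]
Fixing $\theta$ small and iterating, we get $\osc_{Q_r}(W/H)\le Cr^\alpha$.

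Consequently, for $x\in\Omega$ there is a constant $\mu$ with $|W-\mu H|\le Cd(x)^\alpha H$ in $Q_\rho(x)$, where $\rho=cd(x)$. In that cylinder $H\asymp H(x,0)$. The reflection argument of \cite[Section 3.4]{GT} applies to $L$ in the $x$ variables and gives
\[
|\nabla_xZ(x,0)|\le C\sup_{Q_\rho(x)}\bigl(\rho^{-1}|Z|+\rho|LZ|\bigr).
\]
Taking $Z=W-\mu H$ and $Z=H$, we find $|\nabla_x(W/H)(x,0)|\le Cd(x)^{\alpha-1}$. In a Lipschitz domain this implies \eqref{WH}.

Since $L\partial_t^kU=\partial_t^{k+1}U$, it follows from \eqref{UH} and \eqref{WH} that $g=f/([f]H(\cdot,0))$ satisfies $g\ge c$ and $\|\partial_t^kg(\cdot,t)\|_{C^\alpha(\Omega)}\le C^{k+1}k!$. Such bounds are preserved under reciprocals and products, because $C^\alpha(\Omega)$ is a Banach algebra. Finally $f_1/f_2=([f_1]/[f_2])\,g_1/g_2$, and \eqref{main} follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}
An exponent which fails for $M_n$ fails for every larger $M$. So we assume $M\le M_n$. By taking $c_2$ large we may also assume that $\Theta$ is small. In this section $E$ is the slit associated with the cone $\cC=\{x_n>M|x'|\}$.

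On the hemisphere $S^n_+=S^n\cap\{y>0\}$ let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(2\e y^adS)$. Let $\mathcal Q$ be the corresponding Dirichlet form on functions with zero trace on $S^{n-1}\setminus\cC$. Denote its first two eigenvalues by $\lambda_1<\lambda_2$, with eigenfunctions $\Phi_1>0$ and $\Phi_2$, and write $\lambda_j=\gamma_j(\gamma_j+n-2s)$ with $\gamma_j>0$. Then $H_j=|X|^{\gamma_j}\Phi_j(X/|X|)$ belongs to $\cS(\R^{n+1})$. Theorem \ref{T2} is a consequence of the following two lemmas.

\begin{lemma}\label{gap}
We have $\gamma_2-\gamma_1\le C(n)\Theta$.
\end{lemma}

\begin{proof}
Let $\psi$ be the positive harmonic function of $\cC$, of degree $\beta\le2$, normalized by $\psi(e_n)=1$ and extended by zero. We use the test functions $\Psi(X)=\psi(x)$ and $Y=y^{2s}$. Put
\[
\lambda_\Psi=\beta(\beta+n-2s),\qquad\lambda_Y=2sn,\qquad\Sigma=S^n_+\cap(\partial\cC\times\R).
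\]
Then $-C(M_n-M)\le\lambda_\Psi-\lambda_Y\le C\e$. With integrals taken for surface measure, Green's formula gives
\begin{align*}
\mathcal Q(Y,\Phi)&=\lambda_Y\langle Y,\Phi\rangle-4s\e\int_{S^{n-1}}\Phi,\\
\mathcal Q(\Psi,\Phi)&=\lambda_\Psi\langle\Psi,\Phi\rangle-2\e\int_\Sigma|\nabla\psi|\,y^a\Phi .
\end{align*}
Moreover $\langle\Psi,Y\rangle=O(\e)$ and
\[
\|\Psi\|^2=(1+O(\e))\int_{S^{n-1}}\psi^2,\qquad\|Y\|^2=(2\e+O(\e^2))\int_{S^n_+}y^3,\qquad\int_{S^n_+}y^3=\frac{2|S^{n-1}|}{n(n+2)} .
\]
Let $\Phi=u\Psi/\|\Psi\|+vY/\|Y\|$ with $u^2+v^2=1$. Then $\|\Phi\|^2=1+O(\sqrt\e)$ and
\[
\mathcal Q(\Phi,\Phi)-\lambda_Y\|\Phi\|^2=(\lambda_\Psi-\lambda_Y)u^2-2\tau uv,\qquad\tau=\frac{4s\e\int_{S^{n-1}}\psi}{\|\Psi\|\,\|Y\|}\asymp\sqrt\e .
\]
The min-max principle therefore gives
\begin{equation}\label{l2}
\lambda_2\le\lambda_Y+\tau+C\e .
\end{equation}

Next we take $\Phi=\Phi_1$ in Green's formula. With $\xi=H_1(A)/H_1(P)$,
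\begin{equation}\label{l1}
\lambda_Y-\lambda_1=\frac{2s\int_{S^{n-1}}\Phi_1}{\int_{S^n_+}y\,\Phi_1}\asymp\xi,\qquad
\lambda_\Psi-\lambda_1=\frac{2\e\int_\Sigma|\nabla\psi|\,y^a\Phi_1}{\langle\Psi,\Phi_1\rangle}\asymp\frac\e\xi .
\end{equation}
Here we used \eqref{ch1}, \eqref{ch2} and Lemma \ref{carl}, together with the bound $\Phi_1\le CH_1(P)y^\nu$ on $\Sigma$ from Lemma \ref{dec}. One of the two differences in \eqref{l1} is at most $C\sqrt\e$, so $\lambda_Y-\lambda_1\le C\Theta$. Since $\Theta$ is small, $\gamma_1\ge1$, and thus $\gamma_2-\gamma_1\le\lambda_2-\lambda_1\le C\Theta$.
\end{proof}

\begin{lemma}\label{fail}
Every $\alpha$ with $\gamma_2-\gamma_1<\alpha<1$ fails.
\end{lemma}

\begin{proof}
Here $s$ is fixed. Let $W$ be continuous near the origin, vanish on $E$, and satisfy $|LW|\le CH_1$ off $E$. For $j=1,2$ the bounded function $\phi_j(r)=\langle W(r\,\cdot),\Phi_j\rangle$ solves
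\begin{equation}\label{ode}
\phi_j''+\frac{n+a}r\phi_j'-\frac{\lambda_j}{r^2}\phi_j=\langle(LW)(r\,\cdot),\Phi_j\rangle=O(r^{\gamma_1}).
\end{equation}
Since $\gamma_j<\gamma_1+2$, variation of constants gives
\begin{equation}\label{coef}
\phi_j(r)=\ell_j(W)r^{\gamma_j}+O(r^{\gamma_1+2})
\end{equation}
for some numbers $\ell_j(W)$. The error term depends on $W$ only through the bound for $LW$.

We claim that $\ell_1(W)=\ell_2(W)=0$ if $W(x,0)=O(|x|^{\gamma_1+\alpha})$. Otherwise $m(r)=\sup_{Q_r}|W|\ge cr^{\gamma_2}$, so there are $r_k\to0$ with $m(4r_k)\le Cm(r_k)$. The functions $W_k=W(r_k\,\cdot)/m(r_k)$ are uniformly bounded in $Q_4$, and both $LW_k$ and $W_k(\cdot,0)$ tend to zero uniformly. By Lemma \ref{quad}, $|W_k|\le CH_1$ in $Q_2$. So a subsequence converges locally uniformly to a non-zero element of $\cS(Q_2)$ with zero trace. This limit has zero Dirichlet and Neumann data on $\cC\cap B_2$, which contradicts unique continuation from the boundary \cite{Ru}. The claim follows.

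For the same reason $H_2(\cdot,0)\not\equiv0$. After a change of sign of $H_2$, there is $0\le F\in C_0^\infty(\cC)$, $F\not\equiv0$, supported where $H_2(\cdot,0)>0$. For large $R$ let $g_R\ge0$ solve $(-\Delta)^sg_R=F$ in $\cC\cap B_R$ and vanish elsewhere. It is continuous and bounded by the Riesz potential of $F$. For its extension $G_R$, the function $\phi_2$ is bounded uniformly in $R$. On $(0,R)$ it solves the equation in \eqref{ode} with right hand side $-J$, where $J\ge0$ is non-zero, compactly supported and independent of $R$. Hence
\[
\lim_{R\to\infty}\ell_2(G_R)=\frac1{2\gamma_2+n-2s}\int_0^\infty J(r)r^{1-\gamma_2}\,dr>0 .
\]
Fix $R$ with $\ell_2(G_R)>0$, and note that $\ell_1(G_R)>0$ too. Put $G^1=G_R(R\,\cdot)$ and $G^2=G_R(2R\,\cdot)$. Since $\gamma_1\ne\gamma_2$, the vectors $(\ell_1,\ell_2)(G^i)$, $i=1,2$, are linearly independent.

Let $\Omega$ be a bounded domain which agrees with $\cC$ in $B_2$ and has a smooth boundary away from the origin. It is Lipschitz with constant $M$ if $r_0$ is small. Let $U_i=G^i$ for $t\le0$. For $t>0$ let $U_i$ be the bounded solution of $\partial_tU=LU$ with initial data $G^i$ and zero data on $(\R^n\setminus\Omega)\times\{0\}$. It is non-negative and continuous; a multiple of the extension of the fractional torsion function of $\Omega$ serves as a barrier. By uniqueness of bounded solutions in $\{y>0\}$, $U_i$ is the extension of its trace $f_i$. Thus $f_i\in\mathcal F(\Omega_T)$.

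Near $X=0$ the function $U_i$ is a solution off $E$ for all $t\in\R$. By \eqref{dt} and Lemma \ref{quad}, $U_i+|\partial_tU_i|\le CH_1$ there. So \eqref{coef} holds for $U_i(\cdot,t)$ uniformly in $t$, and $\ell_j(U_i(\cdot,t))$ is continuous in $t$. Fix a small $t>0$ for which the two vectors are still independent. Suppose that $(f_1/f_2)(\cdot,t)\in C^\alpha(\Omega)$, and let $\mu$ be its limit at the origin. Then $W=(U_1-\mu U_2)(\cdot,t)$ has trace $O(|x|^{\gamma_1+\alpha})$. By the claim $\ell_1(W)=\ell_2(W)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}
We first identify the limits of solutions as $s\to1$. Consider a sequence $s_j\to1$, and epigraphs \eqref{epi} whose defining functions converge locally uniformly, with limit epigraph $\Omega$. Let $0\le U_j\in\cS(Q_K)$ be corresponding solutions. We write $L_1=\Delta_X-y^{-1}\partial_y$.

\begin{lemma}\label{cpt}
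The following hold along a subsequence.
\begin{enumerate}
\item[(i)] If $U_j(P)$ is bounded, then $U_j\to H$ uniformly in $Q_2$, where $L_1H=0$ for $y>0$. If also $U_j(A)\to0$, then $H=y^2G$, where $G(x,|Y|)$ is a non-negative harmonic function of $(x,Y)\in\R^n\times\R^4$ for $|x|,|Y|<2$.
\item[(ii)] If $U_j(A)$ is bounded, then $\e_jU_j\to y^2G$ as in \textup{(i)}, and $U_j(\cdot,0)\to u$ uniformly in $B_2$. Moreover $u=0$ off $\Omega$, and $-\Delta u=4G(\cdot,0)$ in $\Omega\cap B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$. In both cases $U(A)+\e U(P)\le C$ by \eqref{ch2}. For $x_0\in B_3\setminus\Omega$ and $r<1$, the solution
\[
U-CU(P)\bigl(y^2+\tfrac{2\e}n(r^2-|x-x_0|^2)\bigr)
\]
is bounded above in $Q_r(x_0)$ by Lemma \ref{carl}. Lemma \ref{dec} then gives $U(x,0)\le C(|x-x_0|/r)^\nu+Cr^2$. Together with \eqref{loc}, this shows that the traces are locally equicontinuous in $B_3$. In case (i), Lemma \ref{bar}(ii) and interior estimates give equicontinuity in $Q_2$. If $U(A)\to0$, then $G=H/y^2$ is bounded by Lemma \ref{carl}, and it solves $\Delta G+3y^{-1}\partial_yG=0$. The set $\{Y=0\}$ is removable for bounded harmonic functions, so (i) follows.

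It remains to derive the equation in (ii). For $\zeta\in C_0^\infty(\Omega\cap B_2)$ let $g_\zeta(y)=\int U(x,y)\zeta(x)\,dx$. For large $j$ the equation $LU=0$ gives
\[
2\e\,g_\zeta'(y)=-y\int_0^yg_{\Delta\zeta}(t)\,\frac{2\e t^a\,dt}{y^{2\e}} .
\]
The last measure is a probability measure on $(0,y)$, and the mean of $t^2$ is at most $\e y^2$. Lemma \ref{carl} gives $U\le C(1+y^2/\e)$. So the formula with $\Delta\zeta$ in place of $\zeta$ shows that $|g_{\Delta\zeta}(t)-g_{\Delta\zeta}(0)|\le C_\zeta t^2/\e$. Inserting this and integrating,
\[
4\e\bigl(g_\zeta(y)-g_\zeta(0)\bigr)=-y^2g_{\Delta\zeta}(0)+O(y^4)
\]
uniformly in $j$. Let $j\to\infty$, divide by $y^2$, and let $y\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(i)}
We return to the proof of Lemma \ref{gap} with $M=M_n$, and let $s\to1$. Now $\lambda_\Psi-\lambda_Y=O(\e)$, so \eqref{l1} forces $\xi\asymp\sqrt\e$ and $\gamma_1\to2$. By Lemma \ref{cpt} and homogeneity,
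\[
H_1/H_1(P)\to y^2,\qquad H_1(\cdot,0)/H_1(A)\to\psi
\]
locally uniformly. We have $\Phi_1/H_1(A)\le C\e^{-1/2}$. So by Lemma \ref{bar}(ii), $\Phi_1/H_1(A)-\Psi\to0$ uniformly on $\{y\le\e\}$. The rest of $S^n_+$ has weighted measure $O(\e|\log\e|)$. Hence $\langle\Psi,\Phi_1\rangle/H_1(A)\to\int_{S^{n-1}}\psi^2$. Also
\[
\int_\Sigma|\nabla\psi|\,y=\frac1n\int_{\partial\cC\cap S^{n-1}}|\nabla\psi|=2\int_{S^{n-1}}\psi .
\]
Multiplying the two identities in \eqref{l1} and using dominated convergence, we obtain
\[
\lim\frac{(\lambda_Y-\lambda_1)^2}\e=\frac{8\bigl(\int_{S^{n-1}}\psi\bigr)^2}{\int_{S^n_+}y^3\int_{S^{n-1}}\psi^2}=\lim\frac{\tau^2}\e=\frac{(n+2)^2\kappa_n^2}4 .
\]
With \eqref{l2} this gives
\[
\gamma_2-\gamma_1=\frac{\lambda_2-\lambda_1}{\gamma_1+\gamma_2+n-2s}\le(\kappa_n+o(1))\sqrt\e,
\]
and Lemma \ref{fail} completes the proof.\qed

\subsection{An inequality for harmonic functions}
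Let $\Omega$ be an epigraph \eqref{epi}, with Green function $\mathcal G$ for the Laplacian. We use the classical boundary Harnack principle, including the H\"older continuity of quotients \cite{JK}. Let $h>0$ be harmonic in $\Omega$ and vanish on $\partial\Omega$, and put $k(z)=\lim_{x\to0}\mathcal G(x,z)/h(x)$. Both are extended by zero. Then
\begin{equation}\label{hk}
\frac{k(z)}{h(z)}\asymp\frac{|z|^{2-n}}{h(|z|e_n)^2},\qquad\int_{\partial B_r}(k\,\partial_rh-h\,\partial_rk)=1\quad\text{for a.e. }r .
\end{equation}
To obtain the identity, write $h(x)=-\int\mathcal G(x,\cdot)\Delta(\zeta h)$ for a radial cut-off $\zeta$, divide by $h(x)$, and let $x\to0$. For $r<R$ we put
\[
I(r,R)=4\sqrt{p_1}\int_{r<|z|<R}\frac{\sqrt{hk}}{|z|^{(n+2)/2}}\,dz,\qquad N=\log\frac Rr,\qquad\ell=\log\frac{h(Re_n)}{h(re_n)} .
\]
For the cone $\cC=\{x_n>M_n|x'|\}$ we have $h=\psi$ and $k=|z|^{-n-2}\psi\big/\bigl((n+2)\int_{S^{n-1}}\psi^2\bigr)$, so that $\ell=2N$ and $I=\kappa_nN$. For general cones a lower bound for $I$ is a reverse H\"older inequality for the first eigenfunction of the cross section, of the kind studied by Chiti \cite{Ch}. We need a version for domains which change from scale to scale.

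\begin{lemma}\label{geom}
Let $M\ge M_n$. Suppose that $0<b<\kappa_n$ if $n=2$ or $M=M_n$, and that $0<b\le4e^{-2}$ otherwise. Then there are $b'\in\R$ and $C$, depending only on $n,M,b$, such that
\[
I(r,R)\ge bN+b'(2N-\ell)-C\qquad\text{whenever }N\ge1 .
\]
\end{lemma}

\begin{proof}
\emph{The case $n=2$.} We use the length-area method. Let $F$ map $\Omega$ conformally onto the upper half-plane, fixing $0$ and $\infty$, and write $\log F=u+i\vartheta$. We may take $h=\operatorname{Im}F$. Then $k=h/(\pi|F|^2)$ and $\sqrt{hk}=\pi^{-1/2}\sin\vartheta$. By \eqref{hk}, $|F(z)|\asymp h(|z|e_2)$. So on the annulus $r<|z|<R$ the variable $u$ stays in an interval of length $\ell+C$. Regard $g=\log z$ as a function of $u+i\vartheta$. Each curve on which $\vartheta$ is constant crosses the annulus, so $\int|g'|\,du\ge N$ over its part in the annulus. By the Cauchy--Schwarz inequality,
\[
I=\frac4\pi\int_0^\pi\sin\vartheta\int|g'|^2\,du\,d\vartheta\ge\frac8\pi\,\frac{N^2}{\ell+C}\ge\frac4\pi N+\frac2\pi(2N-\ell-C).
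\]

\emph{The case $M=M_n$.} Now $\cC\subset\Omega$. Let $\chi(\sigma)=e^{-2\sigma}\int_{S^{n-1}}h(e^\sigma\cdot)\psi$, which is comparable to $e^{-2\sigma}h(e^\sigma e_n)$. Green's formula on $\cC\cap S^{n-1}$ gives
\[
\chi''+(n+2)\chi'=-D\chi,\qquad D(\sigma)=\frac{e^{-2\sigma}}{\chi(\sigma)}\int_{\partial\cC\cap S^{n-1}}h(e^\sigma\cdot)|\nabla\psi|\ge0 .
\]
The function $v=\chi'/\chi$ is bounded, by the interior gradient estimate for $h$, and $v'+v^2+(n+2)v=-D$. Therefore
\begin{equation}\label{defect}
0\le\int_{\log r}^{\log R}D\,d\sigma\le(n+2)(2N-\ell)+C .
\end{equation}
There is $N_0=N_0(n,b)$ such that $\int_{\sigma-N_0}^{\sigma+N_0}D\le1/N_0$ implies $I(e^\sigma,e^{\sigma+1})\ge b$. If not, rescale a sequence of counterexamples so that $\sigma=0$ and $h(e_n)=1$, and pass to the limit. The limit of $h$ vanishes on $\partial\cC$, so the limit domain is $\cC$. By \eqref{hk} the functions $h,k$ converge to those of the cone. For these $I(1,e)=\kappa_n>b$, a contradiction. By \eqref{defect}, all but $C(2N-\ell+C)$ of the consecutive unit intervals in $(\log r,\log R)$ thus contribute at least $b$ to $I$.

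\emph{The case $n\ge3$, $b\le4e^{-2}$.} We use a version of Carleman's method for the pair $h,k$. We work on the cylinder $\R\times S^{n-1}$, with $\sigma=\log|z|$ and normalized measure on the sphere. Put
\[
m=\frac{n-2}2,\qquad\rho=|S^{n-1}|^{1/2}|z|^m\sqrt{hk},\qquad w=\frac12\log\frac hk .
\]
Since $|z|^mh$ and $|z|^mk$ solve $\Delta u=m^2u$ on the cylinder where they are positive, we have there
\[
-\Delta\rho+m^2\rho=|\nabla w|^2\rho,\qquad\dv(\rho^2\nabla w)=0 .
\]
By \eqref{hk}, $\int_{S^{n-1}}\rho^2\partial_\sigma w=1/2$ and $w=m\sigma+\log h(e^\sigma e_n)+O(1)$. By \eqref{hk} and the Caccioppoli inequality, $\rho$ is bounded, and $|\nabla\rho|+\rho|\nabla w|$ is bounded in $L^2$ on slabs of unit length.

Let $\zeta(\sigma)$ equal $1$ on $[\log r,\log R]$ and fall to $0$ on the two adjacent unit intervals. Test the two equations with $\zeta\rho$ and $\zeta w$. This is justified by cutting off where $\rho$ is small, in view of the $L^2$ bounds. With $\beta=(\ell+C)/N$ we find that
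\[
\int\zeta\bigl(|\nabla\rho|^2+m^2\rho^2\bigr)\quad\text{and}\quad\int\zeta\rho^2|\nabla w|^2\quad\text{are both at most }\tfrac12(\beta+m)N .
\]
From now on norms refer to the slice $\{\sigma\}\times S^{n-1}$, and a bar denotes the average over $\sigma\in(\log r,\log R)$. Let $f=\rho/\|\rho\|_2$ and $\lambda=\|\nabla_{S^{n-1}}f\|_2^2$. On each slice $\int\rho^2|\nabla w|^2\ge1/(4\|\rho\|_2^2)$, and
\[
\sqrt{\lambda+m^2}\le(\lambda+m^2)\|\rho\|_2^2+\frac1{4\|\rho\|_2^2} .
\]
It follows that
\begin{equation}\label{carle}
\overline{\|\rho\|_2^{-2}}\le2(\beta+m),\qquad\overline{\sqrt{\lambda+m^2}}\le\beta+m .
\end{equation}

Expand $f=\sum_jf_j$ in spherical harmonics. Beckner's logarithmic Sobolev inequality \cite{Be} states that, when $\|f\|_2=1$,
\[
\int f^2\log f\le\sum_jd_j\|f_j\|_2^2,\qquad d_j=\sum_{i=0}^{j-1}\frac{n-1}{n-1+2i} .
\]
By concavity $d_j\le\frac{2n}{n+1}+\frac{n-1}{n+1}(j-2)$. Also $\sum_j(j+m)^2\|f_j\|_2^2=\lambda+m^2$. By Jensen's inequality,
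\[
-\log\|f\|_1\le\int f^2\log f\le\frac{2n}{n+1}+\frac{n-1}{n+1}\bigl(\sqrt{\lambda+m^2}-m-2\bigr).
\]
Now $I=4\sqrt n\,N\,\overline{\|\rho\|_1}$. We bound this average below by the geometric mean and use \eqref{carle}, which gives
\[
\frac IN\ge\frac{4\sqrt n}{\sqrt{2\beta+n-2}}\exp\Bigl(-\frac{2n}{n+1}-\frac{n-1}{n+1}(\beta-2)\Bigr).
\]
The right hand side is convex in $\beta$, and its value at $\beta=2$ exceeds $4e^{-2}$. Its tangent line at $\beta=2$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii) and (iii)}
The last case above, applied to $\cC$, shows that $\kappa_n\ge4e^{-2}>1/2$ for $n\ge3$, and $\kappa_2>1/2$ as well. So, by Lemma \ref{transfer}, it suffices to prove the following: if $b$ is as in Lemma \ref{geom} and $0<b_1<b$, then $b_1\sqrt\e$ is a decay exponent for $s$ close to $1$.

Fix $\varsigma<1$ with $\varsigma b>b_1$. We claim that there is a small $\theta=e^{-N_1}$ such that, for $s$ close to $1$ and all $U,V\in\cS(Q_K)$ with $V>0$ off $E$,
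\begin{equation}\label{block}
\omega(K\theta)\le e^{-\sqrt\e\,\mathcal R}\,\omega(K),\qquad\mathcal R=b_1N_1+\varsigma b'\log\frac{\xi(\theta)}{\xi(1)} .
\end{equation}
When \eqref{block} is applied at successive scales the logarithms telescope. Since $c\e\le\xi\le C$, it follows that $b_1\sqrt\e$ is a decay exponent.

The number $N_1$ will be chosen at the end, in terms of $n,M,b,b_1$ only. Suppose that \eqref{block} fails along a sequence $s\to1$, whose index we suppress. We may assume that the epigraphs converge to some $\Omega$. Define $U_1,U_2$ by \eqref{split}, and let $m_i=\inf_{Q_{K\theta}}U_i/V$. Since $\omega(K\theta)/\omega(K)=1-m_1-m_2$, we have
\begin{equation}\label{contra}
m_1+m_2\le\sqrt\e\,\mathcal R .
\end{equation}

\emph{Step 1: the limit functions.} In this step and the next, constants may depend on $N_1$. By \eqref{ch1} and \eqref{ch2}, $\mathcal R$ is bounded. So \eqref{gain} and \eqref{contra} give $\xi(1)\asymp\sqrt\e$. We normalize $V(A)=1$, so that $V(P)\asymp\e^{-1/2}$. By Theorem \ref{two} and \eqref{contra}, for each $i$ we have $U_i(A)\le C\sqrt\e$ or $U_i(P)\le C$. As $U_1+U_2=V$, we may relabel so that
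\[
U_1(P)\le C,\qquad U_2(A)\le C\sqrt\e .
\]
By Lemma \ref{cpt}, along a subsequence,
\[
U_1\to H,\qquad\sqrt\e\,V\to y^2G,\qquad\e^{-1/2}U_2(\cdot,0)\to u,\qquad V(\cdot,0)\to h_1:=H(\cdot,0).
\]
Here $G>0$, $H>0$ off $E$, and $u\ge0$. In $\Omega\cap B_2$ we have $\Delta h_1=0$ and $-\Delta u=4G(\cdot,0)$. Put
\[
\mu_1=\inf_{Q_{3K\theta}\cap\{y>0\}}\frac H{y^2G},\qquad\mu_2=\inf_{\Omega\cap B_{3K\theta}}\frac u{h_1} .
\]

\emph{Step 2: $\liminf m_i/\sqrt\e\ge\mu_i$.} Let $0<\mu<\mu_1$. Then $U_1-\mu\sqrt\e\,V$ converges uniformly in $Q_{2K\theta}$ to a function which is at least $(1-\mu/\mu_1)H$. By Lemma \ref{pos} at scale $K\theta$, it is eventually non-negative in $Q_{K\theta}$.

Let $0<\mu<\mu_2$, and put $W=\e^{-1/2}U_2-\mu V=(\e^{-1/2}-\mu)U_2-\mu U_1$. By \eqref{ch1}, $W\ge cy^2/\e-C$, so eventually $W\ge1$ where $|y|\ge\e^{1/4}$. The trace of $W$ converges uniformly to $u-\mu h_1$. Since $W\ge-C$, Lemma \ref{bar}(ii) shows that $W\ge(\mu_2-\mu)h_1(x)-o(1)$ in $Q_{2K\theta}\cap\{|y|\le\e^{1/4}\}$. Lemma \ref{pos} again gives $W\ge0$ in $Q_{K\theta}$ eventually.

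\emph{Step 3: lower bounds for $\mu_1$ and $\mu_2$.} Let $\Lambda$ be large, suppose $e\theta\le\Lambda^{-2}$, and put $\mathcal A=\{\Lambda\theta<|z|<1/\Lambda\}$. In this step $o(1)$ denotes quantities which tend to zero as $\Lambda\to\infty$, at a rate depending only on $n$ and $M$. By the Harnack inequality, $G=(1+o(1))G(0)$ in $Q_{1/\Lambda}$. By the boundary Harnack principle we can normalize $h$ so that $h_1=(1+o(1))h$ in $B_{1/\Lambda}$.

Let $H_0$ be the integral of $h_11_{\mathcal A}$ against the kernel \eqref{pois} with $s=1$. It solves $L_1H_0=0$, and $H_0\le Cy^2\int_{\mathcal A}h_1$ on $\partial Q_1$. As $L_1y^2=0$, the maximum principle, applied to continuous minorants of the data, gives $H\ge H_0-Cy^2\int_{\mathcal A}h_1$ in $Q_1$. Since $\int_{\mathcal A}h_1\le\Lambda^{-n-2}\int_{\mathcal A}h_1|z|^{-n-2}$, we conclude that
\[
\mu_1\ge(1-o(1))\,\frac{p_1}{G(0)}\int_{\mathcal A}\frac{h(z)}{|z|^{n+2}}\,dz .
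\]

Let $\mathcal G_1$ be the Green function of $\Omega\cap B_1$, and let $x\in\Omega\cap B_{3K\theta}$. For $|z|\ge\Lambda\theta$ we have $\mathcal G(x,z)=(1+o(1))h(x)k(z)$. By \eqref{hk} and the maximum principle in $z$,
\[
(\mathcal G-\mathcal G_1)(x,z)\le C\,\frac{h(x)h(z)}{h(e_n)^2}=o(1)\,h(x)k(z)\qquad\text{for }z\in\mathcal A .
\]
Since $u(x)\ge4\int\mathcal G_1(x,z)G(z,0)\,dz$, it follows that
\[
\mu_2\ge(1-o(1))\,4G(0)\int_{\mathcal A}k(z)\,dz .
\]
We add the two bounds and apply the arithmetic-geometric mean inequality under the integral sign. The unknown value $G(0)$ cancels, and we get $\mu_1+\mu_2\ge(1-o(1))\,I(\Lambda\theta,1/\Lambda)$. Fix $\Lambda$ so large that the factor in front is at least $\varsigma$.

\emph{Step 4: conclusion.} Let $N$ and $\ell$ correspond to $(r,R)=(\Lambda\theta,1/\Lambda)$. By Harnack's inequality,
\[
\lim\log\frac{\xi(\theta)}{\xi(1)}=\log\frac{h_1(\theta e_n)\,G(P)}{h_1(e_n)\,\theta^2G(P_\theta)}=2N-\ell+O(1),\qquad N=N_1+O(1),
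\]
with errors independent of $N_1$ and of the sequence. Steps 2 and 3 and Lemma \ref{geom} therefore give
\[
\liminf\frac{m_1+m_2}{\sqrt\e}\ge\lim\mathcal R+(\varsigma b-b_1)N_1-C,
\]
where $C$ is also independent of $N_1$ and of the sequence. For $N_1$ large this contradicts \eqref{contra}. Hence \eqref{block} holds, and the proof of Theorem \ref{T3} is complete.\qed

\end{document}
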